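\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\bS}[1]{\mathbf{\Sigma}^1_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^1_{#1}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\RFNit}{\mathsf{RFN}^{\mathsf{it}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\RON}{\mathbf{R}^{\mathrm{ON}}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}

\title[Reducing $\omega$-model reflection without infinitary proofs]{Reducing $\omega$-model reflection without infinitary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

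\begin{abstract}
Pakhomov and Walsh proved in $\ACA$ that, for $\bP{n+1}$-axiomatizable theories, $\omega$-model reflection for $\bP{n}$ sentences is equivalent to the $\bP{n}$-soundness of all well-ordered iterations of syntactic $\bP{n}$ reflection. Their argument develops a cut-free calculus for $\omega$-logic and analyzes its derivations rule by rule. We give a short proof of the same theorem, over the same base theory and for all $n\ge 1$, using only first-order provability. One application of G\"odel's second incompleteness theorem assigns numerals to the number witnesses of a Henkin construction. The witnesses then form the required $\omega$-model.
\end{abstract}

\maketitle

\section{Introduction}

There are two familiar ways to say that a theory $T$ of second-order arithmetic is correct about $\bP{n}$ sentences, where boldface indicates that set parameters are allowed. The \emph{syntactic} principle $\bP{n}\text{-}\RFN(T)$ asserts the truth of those that $T$ proves. The \emph{semantic} principle $\bP{n}\text{-}\omega\RFN(T)$ asserts the truth of those that hold in every $\omega$-model of $T$. The syntactic principle is the weaker one, but it can be iterated. Informally,
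\[
\bP{n}\text{-}\bR^\alpha(T)=T+\big\{\bP{n}\text{-}\RFN\big(\bP{n}\text{-}\bR^\beta(T)\big):\beta<\alpha\big\}.
\]
Let $\bP{n}\text{-}\RON(T)$ say that $\bP{n}\text{-}\RFN(\bP{n}\text{-}\bR^\alpha(T))$ holds for every well-ordering $\alpha$. Pakhomov and Walsh \cite[Theorems 1.1 and 1.2]{PW} showed that iteration exactly closes the gap between the two principles.

\begin{theorem}[Pakhomov--Walsh]\label{main}
For each $n\ge1$, $\ACA$ proves that the following are equivalent for every $\bP{n+1}$-axiomatizable theory $T$:
\begin{enumerate}
\item $\bP{n}\text{-}\omega\RFN(T)$;
\item $\bP{n}\text{-}\RON(T)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pakhomov--Walsh]\label{special}
$\ACA$ proves that, for every $\bP{2}$-axiomatizable theory $T$, each set belongs to an $\omega$-model of $T$ if and only if $\bP{1}\text{-}\RON(T)$ holds.
\end{theorem}

These theorems connect reverse mathematics with ordinal analysis; see \cite{PW} and, for a recent application, \cite{Ich}. Our purpose is to give them a simpler proof.

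The difficulty lies in deriving (1) from (2). The proof in \cite[\S\S3--4]{PW} sets up a Tait calculus for $\omega$-logic with set constants, codes its infinite derivations in $\ACA$, and proves cut-free completeness by Sch\"utte's deduction chains. It then converts a cut-free $\omega$-proof into a proof from iterated reflection, using L\"ob's theorem and a case distinction on the last inference.

We need no infinitary calculus. Henkin's construction already gives an $\omega$-model if its number witnesses can consistently be set equal to numerals. The consistent finite attempts to choose these numerals form a tree, and Lemma \ref{path} shows that (2) supplies a path through it. The proof of that lemma has no cases, because ordinary provability takes care of every step except the choice of a numeral. Lemma \ref{henkin} obtains the $\omega$-model from the path by the first-order completeness theorem.

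The ingredients have well-known sources. We keep from \cite{PW} the easy direction and the general plan of applying reflection along the Kleene--Brouwer ordering of a search tree. Pakhomov and Walsh trace this plan to Friedman's work on bar induction \cite{Fri}; see also \cite{JS} and \cite[\S VIII.5]{Sim}. Equating witnesses with numerals is the idea of the $\omega$-completeness theorem of Henkin and Orey \cite{Hen,Ore}. Henkin constructions of bounded complexity are used for conservation results in \cite{Avi} and \cite[\S2.3]{PW}. We refute a sentence by showing that it implies its own consistency. This is the contrapositive form of an argument by L\"ob's theorem, and we borrow it from the proof in \cite{PW21} that there are no descending sequences in the $\Pi^1_1$ reflection order.

The work closest in aim is the short proof of Feferman's completeness theorem by Pakhomov, Rathjen and Rossegger \cite{PRR}, which also avoids $\omega$-proofs. It concerns first-order arithmetic with reflection for all formulas, and rests on the conservativity of $\ACA$ over $\mathsf{PA}$. Here reflection is confined to one complexity class, and a model has to be built. A corrigendum to \cite{PW} is cited in \cite{PL}. We have not seen it, so our comparisons refer to the arXiv text of \cite{PW}. Our proof takes only the definitions from that paper.

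The paper is organized as follows. In \S\ref{prelim} we recall those definitions and list the textbook facts that we use. In \S\ref{paths} we obtain paths from iterated reflection. In \S\ref{reduction} we carry out the Henkin construction and prove the two theorems.

\section{Preliminaries}\label{prelim}

We follow \cite[\S2]{PW}. Fix $n\ge1$. The base theory is $\ACA$ throughout.

\subsection{Languages and complexity classes}

The language $\mathbf{L}_2$ adds to the language $L_2$ of second-order arithmetic a constant $C_X$ for each set $X$. A formula of $\mathbf{L}_2$ is coded by a G\"odel number together with a finite sequence of sets. A \emph{theory} is a coded countable set of sentences extending $\ACA$. Provability means provability in two-sorted first-order logic, and it is an arithmetical notion. We write $\underline{k}$ for the numeral of $k$.

The formulas in $\bS{0}=\bP{0}$ are those without set quantifiers. A $\bS{k+1}$ formula is a $\bP{k}$ formula preceded by a possibly empty block of existential quantifiers of either sort, and $\bP{k+1}$ is defined dually. By logic alone, $\bS{n}$ is closed under $\wedge$, $\vee$ and $\exists$. We perform the necessary prenex operations and renamings of bound variables tacitly. A theory is \emph{$\bP{n+1}$-axiomatizable} if it follows from its $\bP{n+1}$ consequences. These can be taken in the language of the theory, since other constants can be universally quantified away.

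A $\bS{n}$ sentence is \emph{true} if it satisfies the usual partial truth definition $\Tr$, which is a $\Sigma^1_n$ formula. We use its standard properties:
\begin{enumerate}[(T1)]
\item For each $\Sigma^1_n$ formula $\psi$, $\ACA$ proves
$\psi(\vec X,\vec x)\leftrightarrow\Tr\big(\ulcorner\psi(C_{\vec X},\underline{\vec x})\urcorner\big)$.
This fact is itself provable in $\ACA$.
\item Provably in $\ACA$, the conjunction of two true $\bS{n}$ sentences is true, and $\Tr$ agrees with the usual $\mathbf{\Pi}^0_1$ truth definition on $\mathbf{\Pi}^0_1$ sentences.
\end{enumerate}

\subsection{Reflection principles}

An \emph{$\omega$-model} $\fM$ is a coded sequence of sets, viewed as an $L_2$ structure with first-order part $\mathbb{N}$, together with a full satisfaction class. The assertion $\fM\models U$ includes that every set named in $U$ belongs to $\fM$. We use the soundness and completeness theorems for countable first-order theories, both provable in $\ACA$ \cite[Theorems II.8.8 and IV.3.3]{Sim}. The models in these theorems also come with full satisfaction classes.

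From now on we drop the prefix $\bP{n}$ and, as in \cite[\S2.2]{PW}, take the reflection principles in contrapositive form:
\begin{itemize}
\item $\RFN(U)$: every true $\bS{n}$ sentence is consistent with $U$.
\item $\omega\RFN(U)$: every true $\bS{n}$ sentence holds in some $\omega$-model of $U$.
\end{itemize}
A \emph{diagram} is a set of true sentences of the forms $\underline{k}\in C_Y$ and $\underline{k}\notin C_Y$. Since a proof uses only finitely many of them, (T2) gives:
\begin{equation}\label{diag}
\text{if $\RFN(U)$, $\psi\in\bS{n}$ is true, and $D$ is a diagram, then $U+D+\psi$ is consistent.}
\end{equation}
By (T1) and soundness, for an $\omega$-model $\fM$ of $\ACA$ and a $\bS{n}$ sentence $\psi$ coded in $\fM$,
\begin{equation}\label{disq}
\text{if $\fM\models\Tr(\psi)$, then $\fM\models\psi$.}
\end{equation}

\subsection{Linear orders and iterated reflection}

For a linear order $\alpha$ and $a\in\alpha$, let $\cone(\alpha,a)$ be the part of $\alpha$ strictly below $a$. The iterates are defined by the fixed point lemma. It provides a formula $\RFNit(T,\alpha)$ such that, with
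\[
\bR^\alpha(T):=T+\big\{\RFNit\big(C_T,\cone(C_\alpha,\underline{a})\big):a\in\alpha\big\},
\]
we have
\begin{equation}\label{fix}
\ACA\vdash\RFNit(T,\alpha)\leftrightarrow\RFN\big(\bR^\alpha(T)\big).
\end{equation}
The set $\bR^\alpha(T)$ is arithmetical in $T$ and $\alpha$.

For a tree $S\subseteq\mathbb{N}^{<\mathbb{N}}$, let $\KB(S)$ be its Kleene--Brouwer ordering. We need two facts about it. The proper extensions of a node precede that node. And $\ACA$ proves that $\KB(S)$ is a well-ordering if $S$ has no infinite path \cite[Lemma V.1.3]{Sim}.

\section{Paths from iterated reflection}\label{paths}

In this section we show that iterated reflection lets us make infinitely many successive choices of numerals while preserving consistency. No assumption on the complexity of $T$ is needed.

\begin{definition}
A \emph{chain} over $T$ is a sequence $\Theta=\langle\theta_m:m\in\mathbb{N}\rangle$ of $\bS{n}$ formulas such that the free variables of $\theta_m$ are among the number variables $x_0,\dots,x_{m-1}$ and
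\[
T\vdash\theta_m\leftrightarrow\exists x_m\,\theta_{m+1}.
\]
For $s=\langle s_0,\dots,s_{m-1}\rangle$, let $\theta[s]$ be the sentence $\theta_m(\underline{s_0},\dots,\underline{s_{m-1}})$. Let $D$ be the full diagram of the constants occurring in $T$ or $\Theta$, and put
\[
S(T,\Theta):=\{s:T+D+\theta[s]\text{ is consistent}\}.
\]
\end{definition}

The set $S(T,\Theta)$ is arithmetical in $T$ and $\Theta$. It is a tree because $T$ proves $\theta_{m+1}\to\theta_m$.

\begin{lemma}[$\ACA$]\label{path}
Suppose that $\RON(T)$ holds, $\Theta$ is a chain over $T$, and $\theta_0$ is true. Then $S(T,\Theta)$ has an infinite path.
\end{lemma}

\begin{proof}
Let $F$ be the following $L_2$ sentence, in which initial segments need not be proper:
\begin{quote}
There are a theory $T$, a chain $\Theta$ over $T$, an initial segment $\beta$ of $\KB(S(T,\Theta))$, and a node $s\in\beta$, such that $\theta[s]$ is true and $\RFN(\bR^\beta(T))$ holds.
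\end{quote}
Any counterexample to the lemma yields $F$. Indeed, the empty sequence belongs to $S(T,\Theta)$ by \eqref{diag}, so we can take it as $s$ and take the well-ordering $\KB(S(T,\Theta))$ as $\beta$. It therefore suffices to refute $F$ in $\ACA$. By G\"odel's second incompleteness theorem, it suffices in turn to show that $\ACA+F$ proves its own consistency.

\textbf{Work in $\ACA+F$.} Fix witnesses $T,\Theta,\beta,s$, and let $m$ be the length of $s$. Let $\eta$ be the conjunction of two sentences:
\begin{enumerate}[(a)]
\item $C_\Theta$ is a chain over the theory $C_T$, and $C_\beta$ is an initial segment of $\KB(S(C_T,C_\Theta))$ containing $\underline{s}$;
\item entry $m+1$ of $C_\Theta$ is the code of $\theta_{m+1}$.
\end{enumerate}
Here (a) is a true instance of a fixed arithmetical formula, and (b) is a true $\mathbf{\Pi}^0_1$ sentence about $C_\Theta$ and the constants of $\theta_{m+1}$. So $\theta[s]\wedge\eta$ is a true $\bS{n}$ sentence, and by $\RFN(\bR^\beta(T))$ the theory
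\[
U:=\bR^\beta(T)+\theta[s]+\eta
\]
is consistent. As $U$ extends $\ACA$, it remains only to show that $U$ proves $F$.

\textbf{Reason in $U$}, writing $T,\Theta,\beta$ for $C_T,C_\Theta,C_\beta$. Put $\gamma=\cone(\beta,s)$. The reflection axiom indexed by $s$ gives $\RFN(\bR^\gamma(T))$ by \eqref{fix}, and in particular $\RFN(T)$. The axioms of $T$ and the axiom $\theta[s]$ give a number $k$ such that $\theta_{m+1}(s_0,\dots,s_{m-1},k)$. Let $t=s^\frown\langle k\rangle$. By (T1) and (b), the sentence $\theta[t]$ computed from $\Theta$ is true. Hence $t\in S(T,\Theta)$ by \eqref{diag}. Since $t$ precedes $s$, (a) shows that $\gamma$ is an initial segment of $\KB(S(T,\Theta))$ containing $t$. Thus $T,\Theta,\gamma,t$ witness $F$.
\end{proof}

\section{The reduction}\label{reduction}

We first apply Lemma \ref{path} to a chain of Henkin axioms, and then deduce the theorems of the introduction.

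\subsection{Henkin witnesses}

\begin{lemma}[$\ACA$]\label{henkin}
Suppose that $\RON(T)$ holds and $\varphi$ is a true $\bS{n}$ sentence. Then some $\omega$-model satisfies all $\bP{n+1}$ consequences of $T+\varphi$ in the language of $T+\varphi$.
\end{lemma}

\begin{proof}
We use the countable language of $T+\varphi$. Let $\Gamma$ consist of the Boolean combinations of its $\bS{n-1}$ and $\bP{n-1}$ formulas. This class is closed under subformulas, and its members are logically equivalent to $\bS{n}$ formulas. A \emph{requirement} is a formula $\exists\vec w\,\rho$, with a specified block $\vec w$ and with $\rho\in\Gamma$, whose universal closure is provable in $T+\varphi$.

\textbf{The chain.} Enumerate the requirements, and let $x_0,x_1,\dots$ be all the number variables. If $\exists\vec w\,\rho$ is requirement number $m$, obtain $\rho_m$ from $\rho$ by replacing $\vec w$ with distinct fresh variables. Here \emph{fresh} means not occurring in $\rho,\rho_0,\dots,\rho_{m-1}$ and different from $x_0,\dots,x_{m-1}$. Put $\theta_0:=\varphi$ and, for $m>0$,
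\[
\theta_m:=\varphi\wedge\exists\vec y\,(\rho_0\wedge\dots\wedge\rho_{m-1}),
\]
where $\vec y$ lists the free variables of $\rho_0,\dots,\rho_{m-1}$ other than $x_0,\dots,x_{m-1}$.

These $\bS{n}$ formulas form a chain $\Theta$ over $T$. The implication $\exists x_m\theta_{m+1}\to\theta_m$ is logically valid. For the converse, $T+\varphi$ proves that $\rho_m$ can be satisfied by a choice of its fresh variables, whatever the values of the others. This choice affects neither $\rho_0,\dots,\rho_{m-1}$ nor $x_0,\dots,x_{m-1}$.

\textbf{The model.} By Lemma \ref{path}, $S(T,\Theta)$ has a path $f$. Every finite subset of
\[
T+D+\varphi+\{\rho_m:m\in\mathbb{N}\}+\{x_m=\underline{f(m)}:m\in\mathbb{N}\}
\]
is consistent, since $T+D+\theta[f{\upharpoonright}m]$ is consistent for every $m$. By completeness, the whole set holds in a countable structure $\fN$ under some assignment to the variables, which we fix. By a \emph{name} we mean a numeral, a set variable or a set constant. Every number variable is equal in $\fN$ to a numeral, so the formulas $\rho_m$ show that
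\begin{equation}\label{wit}
\text{for each requirement $\exists\vec w\,\rho(\vec w)$ there are names $\vec b$ with $\fN\models\rho(\vec b)$.}
\end{equation}
Let a set name $V$ denote the set $\{k:\fN\models\underline{k}\in V\}$, and let $\fM$ be the sequence of these sets. As $\fN\models D$, each constant $C_Y$ denotes $Y$.

Consider the formulas of $\Gamma$ without free number variables. We claim that \emph{their truth values in $\fN$ obey Tarski's clauses for $\fM$.} The atomic clauses hold by the definition of $\fM$ and because $\fN$ evaluates and compares closed terms correctly. The clauses for connectives are immediate. For a formula $\exists u\,\psi(u)$ or $\forall u\,\psi(u)$ in $\Gamma$, with $u$ of either sort, apply \eqref{wit} to the logically valid requirement
\[
\exists w\,\big(\exists u\,\psi(u)\to\psi(w)\big)\qquad\text{or}\qquad\exists w\,\big(\psi(w)\to\forall u\,\psi(u)\big).
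\]
This shows that the quantifier can be restricted to names, and proves the claim.

\textbf{The satisfaction class.} Since $\Gamma$ contains all arithmetical formulas, the claim gives a full first-order truth set for $(\mathbb{N},X)$ whenever $X$ is named in $\varphi$. So far $\varphi$ was an arbitrary true $\bS{n}$ sentence, and any set $X$ is named in the true sentence $0\in C_X\to 0\in C_X$. Hence such a truth set exists for every $X$, and in particular for the code of $\fM$. Reading set quantifiers as number quantifiers over the indices of $\fM$ turns this truth set into a full satisfaction class for $\fM$.

By the claim and arithmetical induction on formulas, $\fM$ and $\fN$ agree on the formulas of $\Gamma$ without free number variables. Now let $\forall\vec v\,\exists\vec w\,\rho(\vec v,\vec w)$, with $\rho\in\bP{n-1}$, be a consequence of $T+\varphi$. For any names $\vec a$, the formula $\exists\vec w\,\rho(\vec a,\vec w)$ is a requirement, so it holds in $\fM$ by \eqref{wit}. Every number and every set of $\fM$ has a name, so $\fM\models\forall\vec v\,\exists\vec w\,\rho$.
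\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). Let $\alpha$ be a well-ordering and $\varphi$ a true $\bS{n}$ sentence. Apply (1) to the conjunction of $\varphi$ with a tautology mentioning $C_T$ and $C_\alpha$. This gives an $\omega$-model $\fM$ of $T+\varphi$ that contains $T$ and $\alpha$. We show that $\fM\models\RFNit(T,\cone(\alpha,a))$ for all $a\in\alpha$. The statement is arithmetical in the satisfaction class, so we may use transfinite induction on $a$.

Put $\gamma=\cone(\alpha,a)$. The sets $\gamma$ and $\bR^\gamma(T)$ belong to $\fM$, and $\fM\models\bR^\gamma(T)$ by the induction hypothesis. If $\psi\in\bS{n}$ and $\fM\models\Tr(\psi)$, then $\fM\models\psi$ by \eqref{disq}, so $\bR^\gamma(T)+\psi$ is consistent. Consistency is arithmetical, so this holds in $\fM$ as well. Thus $\fM\models\RFN(\bR^\gamma(T))$, and \eqref{fix} completes the induction. It follows that $\fM\models\bR^\alpha(T)+\varphi$, so this theory is consistent.

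(2)$\Rightarrow$(1). Let $\varphi$ be a true $\bS{n}$ sentence. The $\omega$-model from Lemma \ref{henkin} satisfies $\varphi$, which is itself $\bP{n+1}$. It satisfies $T$ because $T$ is $\bP{n+1}$-axiomatizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Take $n=1$. By Theorem \ref{main}, it suffices to check that $\omega\RFN(T)$ holds exactly when each set belongs to an $\omega$-model of $T$. For the forward direction, apply $\omega\RFN(T)$ to $0\in C_X\to0\in C_X$. Conversely, let $\varphi$ be a true $\bS{1}$ sentence. Choose an $\omega$-model $\fM$ of $T$ containing the code of $\varphi$ and witnesses for the $\Sigma^1_1$ statement $\Tr(\varphi)$. Arithmetical formulas are absolute, so $\fM\models\Tr(\varphi)$, and $\fM\models\varphi$ by \eqref{disq}.
\end{proof}

\end{document}
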